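\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title[A short proof for Tadmor--Ritt operators]{A short proof of the functional calculus estimate for Tadmor--Ritt operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Schwenninger's functional calculus estimate for Tadmor--Ritt operators, with smaller constants, by one integration by parts on an arc of a circle. The resolvent is used only outside the unit disc, and no Stolz domain is needed. We also show that the dependence $C\log C$ on the resolvent constant is optimal, and that in dimension $N$ the factor $\log C$ can be replaced by $\log(2N)$.
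\end{abstract}

\maketitle

\section{Introduction}

An error in the initial value of a linear recursion $x_{n}=Tx_{n-1}+y_{n}$ is multiplied by $T^{n}$ after $n$ steps. The stability of the recursion is therefore governed by the \textit{power-bound}
\begin{equation*}
	Pb(T)=\sup\nolimits_{n\geq0}\|T^{n}\|.
\end{equation*}
This note is about estimating the powers of $T$, and more generally polynomials in $T$, from a bound on the resolvent.

Throughout, $T$ is a bounded operator on a complex Banach space $X\neq\{0\}$, with spectrum $\sigma(T)$ and resolvent $R(z,T)=(zI-T)^{-1}$. We write $\D$ for the open unit disc and $\|\cdot\|_{\infty,\D}$ for the supremum norm on $\D$. For integers $0\leq m\leq n$, the space of polynomials $p(z)=\sum_{k=m}^{n}a_{k}z^{k}$ is denoted by $H^{\infty}[m,n]$.

\subsection{Tadmor--Ritt operators and earlier estimates}

\begin{definition}
We call $T$ a \textit{Tadmor--Ritt operator} if $\sigma(T)\subset\overline{\D}$ and
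\begin{equation}\label{eq:TR}
	C(T):=\sup_{|z|>1}\|(z-1)R(z,T)\|<\infty.
\end{equation}
\end{definition}

Tadmor \cite{Tadmor86} noted that the powers of such an operator grow at most logarithmically. They are in fact bounded, as was shown by Komatsu \cite{Komatsu} and again by Lyubich \cite{Lyubich} and by Nagy and Zem\'anek \cite{NagyZemanek}. El-Fallah and Ransford \cite{ElFallahRansford} obtained a bound quadratic in $C(T)$, see also \cite{BDS}, and Bakaev \cite{Bakaev} lowered its order to $C(T)(1+\log C(T))$.

For $p\in H^{\infty}[m,n]$ with $m\geq1$, Vitse \cite{Vitse05} bounded $\|p(T)\|$ by a multiple of $C(T)^{5}\log\frac{e(n+1)}{m}\,\|p\|_{\infty,\D}$. The main theorem of Schwenninger's paper \cite[Theorem 2.5]{Schwenninger} contains both Bakaev's and Vitse's results, up to absolute constants. It states that for all $0\leq m\leq n$ and $p\in H^{\infty}[m,n]$,
\begin{equation}\label{eq:Sch}
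	\|p(T)\|\leq aC(T)\left(2\log C(T)+b+\log\frac{n+1}{m+1}\right)\|p\|_{\infty,\D},
\end{equation}
where
\begin{equation}\label{eq:ab}
	a=\frac{2e}{\pi(1-s)},\qquad b=6-2\log s,\qquad s\in(0,1)\text{ arbitrary}.
\end{equation}
The proof in \cite{Schwenninger} rests on a quantitative extension of \eqref{eq:TR} into the disc, up to the boundary of a Stolz domain. The Cauchy integral is then taken over a keyhole contour, whose three parts are estimated separately, one of them by means of the exponential integral.

Later work has produced other routes to a functional calculus. Batty and Seifert \cite[Section 3]{BattySeifert} obtain the Besov calculus of a Tadmor--Ritt operator from the integral of $\|R(z,T)^{2}\|$ over circles. Their argument is short, but it gives a constant of order $C(T)^{2}$. For holomorphic semigroups, Batty, Gomilko and Tomilov \cite{BGT} bound the corresponding integral by a constant of order $C(1+\log C)$. Passing through the Besov norm multiplies this constant by the logarithm of the frequency ratio, whereas in \eqref{eq:Sch} the two logarithms are added. The recent Hardy--Sobolev calculus of \cite{BorichevGT} is again built on Stolz domains.
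\medskip

In Section \ref{sec:main} we prove, directly from the definition, that
\begin{equation}\label{eq:intro}
	\|p(T)\|\leq \frac{e}{2}\,C(T)\left(\log C(T)+4+\log\frac{n+1}{m+1}\right)\|p\|_{\infty,\D}.
\end{equation}
Since $a>\frac{2e}{\pi}>\frac{e}{2}$, $b>6$ and $C(T)\geq1$, this implies \eqref{eq:Sch} for every choice of $s$ in \eqref{eq:ab}.

Our contour is the circle of radius $1+\frac{1}{n+1}$. Integration by parts on such a circle is a classical device from the proofs of the Kreiss Matrix Theorem by Tadmor \cite{Tadmor81} and by LeVeque and Trefethen \cite{LeVequeTrefethen}. Under \eqref{eq:TR}, estimating the Cauchy integral for $T^{n}$ directly gives the logarithmic bound of \cite{Tadmor86}, while integrating by parts over the whole circle gives a quadratic bound of the kind found in \cite{ElFallahRansford}. The observation of this note is that one should do the former on a short arc near $1$ and the latter on the remaining arc.

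The last two sections are complements and play no role in the proof of \eqref{eq:intro}. In \cite[Section 5]{Schwenninger} it is asked whether $Pb(T)$ can be bounded linearly in $C(T)$, and whether $Pb(T)\leq C(T)g(N)$ holds in dimension $N$ with $g(N)=o(N)$. Section \ref{sec:sharp} answers the first question negatively, and Section \ref{sec:further} answers the second positively. We are not aware of earlier answers.

\subsection{Properties of the resolvent}

We need three elementary facts about a Tadmor--Ritt operator $T$. First, $C(T)\geq1$, because $(z-1)R(z,T)\to I$ as $z\to\infty$. Second, $\frac{d}{dz}R(z,T)=-R(z,T)^{2}$. Third, termwise integration of the series $R(z,T)=\sum_{k\geq0}z^{-k-1}T^{k}$ gives, for every polynomial $p$ and every $r>1$,
\begin{equation}\label{eq:Cauchy}
	p(T)=\frac{1}{2\pi i}\int_{|z|=r}p(z)R(z,T)\,dz.
\end{equation}

\section{The functional calculus estimate for Tadmor--Ritt operators}\label{sec:main}

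The first inequality in the following lemma is Bernstein's growth estimate, which is also used in \cite{Schwenninger}. The second is an integrated form of the Schwarz lemma.

\begin{lemma}\label{lem:primitive}
Let $p\in H^{\infty}[m,n]$ with $\|p\|_{\infty,\D}\leq1$, and let $P$ be the primitive of $p$ with $P(0)=0$. Then, for $|z|=r\geq1$,
\begin{equation*}
	|p(z)|\leq r^{n}\qquad\text{and}\qquad|P(z)|\leq\frac{r^{n+1}}{m+1}.
\end{equation*}
\end{lemma}

\begin{proof}
The maximum principle for the polynomial $w^{n}p(1/w)$ on $|w|\leq1$ gives the first inequality. The maximum principle for the polynomial $p(w)/w^{m}$ on $|w|\leq r$ then gives $|p(tz)|\leq t^{m}r^{n}$ for $0\leq t\leq1$. Insert this into $P(z)=z\int_{0}^{1}p(tz)\,dt$.
\end{proof}

\begin{theorem}\label{thm:main}
For every Tadmor--Ritt operator $T$, all integers $0\leq m\leq n$ and every $p\in H^{\infty}[m,n]$,
\begin{equation*}
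	\|p(T)\|\leq\frac{e}{2}\,C(T)\left(\log\min\{C(T),2m+2\}+4+\log\frac{n+1}{m+1}\right)\|p\|_{\infty,\D}.
\end{equation*}
In particular, \eqref{eq:intro} and \eqref{eq:Sch} hold.
\end{theorem}

\begin{proof}
Assume $\|p\|_{\infty,\D}=1$, write $C=C(T)$ and $R(z)=R(z,T)$, and put
\begin{equation*}
	r=1+\frac{1}{n+1},\qquad\delta=\min\left\{\frac{C}{m+1},\,2\right\}.
\end{equation*}
Then $r\leq2$, $r^{n+1}\leq e$ and $\delta\geq\frac{1}{n+1}$. Parametrize the circle $|z|=r$ by $z=re^{i\pi t/2}$ with $|t|\leq2$, so that $|dz|=\frac{\pi r}{2}\,dt$. Since $|z-1|^{2}=(r-1)^{2}+4r\sin^{2}\frac{\pi t}{4}$ and $|\sin\frac{\pi t}{4}|\geq\frac{|t|}{2}$,
\begin{equation}\label{eq:dist}
	\|R(z)\|\leq\frac{C}{|z-1|}\leq C\min\left\{n+1,\frac{1}{|t|}\right\}.
\end{equation}
Let $\Gamma_{1}$ be the arc $|t|\leq\delta$ and let $\Gamma_{2}$ be the rest of the circle. By Lemma \ref{lem:primitive} and \eqref{eq:dist},
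\begin{equation}\label{eq:near}
\begin{split}
	\left\|\int_{\Gamma_{1}}p(z)R(z)\,dz\right\|&\leq\pi r^{n+1}C\int_{0}^{\delta}\min\left\{n+1,\frac1t\right\}dt\\
	&\leq\pi eC\bigl(1+\log((n+1)\delta)\bigr).
\end{split}
\end{equation}
If $\Gamma_{2}$ is not empty, then $\delta=\frac{C}{m+1}$, and $\Gamma_{2}$ runs from $\zeta=re^{i\pi\delta/2}$ to $\bar\zeta$. Integration by parts gives
\begin{equation*}
	\int_{\Gamma_{2}}p(z)R(z)\,dz=\Bigl[P(z)R(z)\Bigr]_{\zeta}^{\bar\zeta}+\int_{\Gamma_{2}}P(z)R(z)^{2}\,dz.
\end{equation*}
Hence, again by Lemma \ref{lem:primitive} and \eqref{eq:dist},
\begin{equation}\label{eq:far}
\begin{split}
	\left\|\int_{\Gamma_{2}}p(z)R(z)\,dz\right\|&\leq\frac{e}{m+1}\left(\frac{2C}{\delta}+\pi r\int_{\delta}^{\infty}\frac{C^{2}}{t^{2}}\,dt\right)\\
	&=e(2+\pi rC)\leq3\pi eC.
\end{split}
\end{equation}
Inserting \eqref{eq:near} and \eqref{eq:far} into \eqref{eq:Cauchy}, we obtain
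\begin{equation}\label{eq:sum}
	\|p(T)\|\leq\frac{e}{2}\,C\bigl(4+\log((n+1)\delta)\bigr).
\end{equation}
This is the assertion, because $(n+1)\delta=\frac{n+1}{m+1}\min\{C,2m+2\}$.
\end{proof}

Taking $m=n$ and $p(z)=z^{n}$ gives Bakaev's power-bound with explicit constants.

\begin{corollary}\label{cor:power}
Every Tadmor--Ritt operator satisfies $Pb(T)\leq\frac{e}{2}C(T)(\log C(T)+4)$.
\end{corollary}

\begin{remark}
For $m=0$ the bound in Theorem \ref{thm:main} is linear in $C(T)$. Up to an absolute factor, the theorem therefore also contains Vitse's estimate $\|p(T)\|\leq(C(T)+1)\log(e^{2}n)\|p\|_{\infty,\D}$ for polynomials of degree $n\geq1$, see \cite[Theorem 2.1]{Vitse04}. That estimate is not covered by \eqref{eq:Sch}.
\end{remark}

\section{Sharpness of the estimate}\label{sec:sharp}

Vitse showed that the logarithmic growth in $\frac{n+1}{m+1}$ cannot be improved on general Banach spaces, see \cite[Remark 2.6]{Vitse05} and \cite[Section 5]{Schwenninger}. We show that the term $\log C(T)$ is needed as well, even for powers of matrices in the Euclidean operator norm.

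The example combines two known ideas. One is Fej\'er's bounded polynomials with large partial sums \cite[Chapter VIII, \S1]{Zygmund}. The other is to put large weights into a nilpotent matrix so that a corner entry dominates the resolvent, as in the example of \cite{LeVequeTrefethen} for the Kreiss condition.

\begin{theorem}\label{thm:sharp}
For every $n\geq1$ there is a nilpotent operator $T_{n}$ on the Euclidean space $\C^{2n+2}$ such that
\begin{equation*}
	Pb(T_{n})\geq\tfrac{1}{12}\,C(T_{n})\log(n+1)\geq\tfrac{1}{96}\,C(T_{n})\log C(T_{n}).
\end{equation*}
Moreover, $C(T_{n})\to\infty$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Put $d=2n$ and define the column vector $v=(v_{k})_{k=0}^{d-1}$ by
\begin{equation*}
	F(w)=\sum_{j=1}^{n}\frac{w^{n-j}+w^{n-j+1}+\dots+w^{n+j-1}}{j}=\sum_{k=0}^{d-1}v_{k}w^{k}.
\end{equation*}
The coefficients are nonnegative, so $\|v\|\leq F(1)=d$. Also $v_{n}=\sum_{j=1}^{n}\frac1j\geq\log(n+1)$. We claim that
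\begin{equation}\label{eq:Fejer}
	|(1-w)F(w)|=\left|\sum_{j=1}^{n}\frac{w^{n-j}-w^{n+j}}{j}\right|\leq2(\pi+1),\qquad|w|\leq1.
\end{equation}
By the maximum principle and symmetry, it suffices to take $w=e^{it}$ with $0<t\leq\pi$. The modulus then equals $2|\sum_{j=1}^{n}\frac{\sin jt}{j}|$. The terms with $j\leq\pi/t$ contribute at most $\pi$ to this sum, since $|\sin jt|\leq jt$. The other terms contribute at most $1$ by Abel summation, since sums of $\sin jt$ over consecutive indices are bounded by $1/\sin\frac{t}{2}\leq\pi/t$. This proves \eqref{eq:Fejer}.

Let $S(x_{0},\dots,x_{d-1})=(x_{1},\dots,x_{d-1},0)$ be the backward shift on $\C^{d}$ and let $u$ be the first standard basis vector, so that $u^{*}S^{k}v=v_{k}$ for $0\leq k<d$. On $\C\oplus\C^{d}\oplus\C$ consider the strictly upper triangular matrix
\begin{equation*}
	T_{n}=\begin{pmatrix}0&d^{2}u^{*}&0\\0&S&d^{2}v\\0&0&0\end{pmatrix}.
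\end{equation*}
The upper right entry of $T_{n}^{n+2}$ is $d^{4}u^{*}S^{n}v=d^{4}v_{n}$. Hence
\begin{equation}\label{eq:lower}
	Pb(T_{n})\geq d^{4}\log(n+1).
\end{equation}
For $|z|>1$ put $w=1/z$ and $Q=(I-wS)^{-1}=\sum_{k<d}w^{k}S^{k}$. Then $\|Q\|\leq d$, $u^{*}Qv=F(w)$, and
\begin{equation*}
	(z-1)R(z,T_{n})=(1-w)\begin{pmatrix}1&wd^{2}u^{*}Q&w^{2}d^{4}F(w)\\0&Q&wd^{2}Qv\\0&0&1\end{pmatrix}.
\end{equation*}
We estimate the corner entry by \eqref{eq:Fejer}. The block diagonal of the matrix has norm at most $d$, and the two blocks next to it have norms at most $d^{3}$ and $d^{4}$. As $|1-w|\leq2$ and $d\geq2$,
\begin{equation*}
	C(T_{n})\leq2(\pi+1)d^{4}+2(d+d^{3}+d^{4})\leq12d^{4}\leq(4n)^{4}\leq(n+1)^{8}.
\end{equation*}
Together with \eqref{eq:lower}, this gives both inequalities. Finally, \eqref{eq:lower} and Corollary \ref{cor:power} force $C(T_{n})\to\infty$.
\end{proof}

\section{Further results}\label{sec:further}

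The term $\log C(T)$ in Theorem \ref{thm:main} comes from the factor $C^{2}$ in the derivative of the resolvent. In finite dimensions this derivative can be estimated instead by Spijker's lemma \cite{Spijker}: \textit{if $\psi$ is a quotient of two polynomials of degree at most $N$ and has no pole on a circle $\Gamma$, then}
\begin{equation}\label{eq:Spijker}
	\int_{\Gamma}|\psi'(z)|\,|dz|\leq2\pi N\max_{z\in\Gamma}|\psi(z)|.
\end{equation}

\begin{theorem}\label{thm:finite}
Let $T$ be a Tadmor--Ritt operator on a normed space of dimension $N<\infty$. For all $0\leq m\leq n$ and $p\in H^{\infty}[m,n]$,
\begin{equation*}
	\|p(T)\|\leq\frac{e}{2}\,C(T)\left(\log(2N)+4+\log\frac{n+1}{m+1}\right)\|p\|_{\infty,\D}.
\end{equation*}
\end{theorem}

\begin{proof}
Keep the notation of the proof of Theorem \ref{thm:main}, but take $\delta=\min\{\frac{2N}{m+1},2\}$. Estimate \eqref{eq:near} remains valid. Suppose that $\Gamma_{2}$ is not empty, so that $\delta=\frac{2N}{m+1}$. For unit vectors $x\in X$ and $x^{*}\in X^{*}$ put
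\begin{equation*}
	\varphi(z)=\langle R(z)x,x^{*}\rangle,\qquad\psi(z)=(z-1)\varphi(z).
\end{equation*}
By Cramer's rule, $\psi$ is a quotient of polynomials of degree at most $N$, and $|\psi|\leq C$ on $|z|=r$. Since $\varphi'=\frac{\psi'}{z-1}-\frac{\psi}{(z-1)^{2}}$, it follows from \eqref{eq:dist} and \eqref{eq:Spijker} that
\begin{equation*}
	\int_{\Gamma_{2}}|\varphi'(z)|\,|dz|\leq\frac{2\pi NC}{\delta}+\pi r\int_{\delta}^{\infty}\frac{C}{t^{2}}\,dt\leq\frac{2\pi(N+1)C}{\delta}.
\end{equation*}
Integration by parts and Lemma \ref{lem:primitive} now give
\begin{equation*}
	\left|\int_{\Gamma_{2}}p(z)\varphi(z)\,dz\right|\leq\frac{e}{m+1}\cdot\frac{2C+2\pi(N+1)C}{\delta}=eC\,\frac{1+\pi(N+1)}{N}\leq3\pi eC.
\end{equation*}
Taking the supremum over $x$ and $x^{*}$, we recover the final bound in \eqref{eq:far}. Thus \eqref{eq:sum} holds with the new value of $\delta$, and the assertion follows.
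\end{proof}

\begin{corollary}
Let $g(N)$ be the smallest constant such that $Pb(T)\leq C(T)g(N)$ for all Tadmor--Ritt operators on $N$-dimensional normed spaces. Then, for $N\geq4$,
\begin{equation*}
	\tfrac{1}{12}\log\lfloor N/2\rfloor\leq g(N)\leq\tfrac{e}{2}\bigl(\log(2N)+4\bigr).
\end{equation*}
\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{thm:finite} with $m=n$. For even $N$, the lower bound is Theorem \ref{thm:sharp}. For odd $N$, add a zero row and a zero column to $T_{n}$. This changes neither $Pb(T_{n})$ nor $C(T_{n})$, because $0$ is already an eigenvalue of $T_{n}$.
\end{proof}

\end{document}
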